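# Admissible rules and unification in the provability logic GLP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that admissibility of inference rules in Japaridze's polymodal provability logic GLP is decidable, and in fact coNEXP-complete, even for rules with several conclusions and with parameters. We give an explicit basis of the admissible rules, characterize the projective formulas, show that exact formulas are projective, and describe all unifiers of a formula by finitely many computable chains. This answers Problems 1–5 of Beklemishev's paper *On the unification problem for GLP*. The same method gives uniform Lyndon interpolation for GLP.

## 1. Introduction

For $1\le N\le\omega$, let $\mathsf{GLP}_N$ be the normal modal logic with modalities $[i]$, $i<N$, and axioms

$$[i]([i]\varphi\to\varphi)\to[i]\varphi,\qquad [i]\varphi\to[j]\varphi\quad(i<j),\qquad \langle i\rangle\varphi\to[j]\langle i\rangle\varphi\quad(i<j).$$

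Thus $\mathsf{GLP}_1=\mathsf{GL}$ and $\mathsf{GLP}_\omega=\mathsf{GLP}$. Throughout, $L=\mathsf{GLP}_N$ and $\vdash$ is provability in $L$. Put $[i]^+\varphi=\varphi\wedge[i]\varphi$. We write $\varphi\vdash\psi$ for global consequence, that is, for $\vdash[0]^+\varphi\to\psi$.

Atoms are divided into infinitely many *variables* and a possibly empty set of *parameters*. Substitutions fix the parameters. A substitution $\sigma$ *unifies* $\varphi$ if $\vdash\sigma\varphi$. A *rule* $\Gamma/\Delta$ is a pair of finite sets of formulas. It is *admissible* if every common unifier of $\Gamma$ unifies some member of $\Delta$.

A formula $\varphi$ is *projective* if it has a unifier $\sigma$ with $\varphi\vdash\sigma p\leftrightarrow p$ for all variables $p$. Every unifier $\tau$ of $\varphi$ is then an instance of $\sigma$, since $\vdash\tau\sigma p\leftrightarrow\tau p$. A formula $\varphi$ is *exact* if there is a $\sigma$ such that, for all $\psi$ in the atoms of $\varphi$, we have $\vdash\sigma\psi$ iff $\varphi\vdash\psi$.

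### Previous results

For GL the theory is well developed. Rybakov proved that admissibility is decidable [13]. Ghilardi characterized the projective formulas and proved that unification is finitary [6]. Jeřábek gave a basis of the admissible rules [8] and proved coNEXP-completeness [9].

For GLP, admissibility and the existence of a cut-free calculus were both posed as problems in 2012 [4]. Shamkanov found such a calculus [15], but admissibility remained open, even for $N=2$. The methods used for GL rest on the finite model property, whereas $\mathsf{GLP}_2$ is Kripke incomplete. The best previous results are the following.

- Lukashov [11] proved that the Kripke complete subsystem $\mathsf J_2$ of $\mathsf{GLP}_2$ has finitary unification and decidable admissibility.
- Beklemishev [2] proved that $\mathsf{GLP}_N$ has nullary unification type for $N\ge2$: the formula $[1]p$ has no maximal unifier. He described the unifiers of this formula. Using work of Pakhomov and Aguilera, he showed that parameter-free unifiability in $\mathsf{GLP}_n$ is decidable. He also decided admissibility under arithmetical realizations, which is a different notion.

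Decidability of a logic does not imply decidability of its admissible rules. Admissibility is undecidable for $\mathsf{K4}$ with the universal modality [18] and, by a recent preprint, for $\mathsf K$ [12].

### New results

**Theorem A.** *For every $1\le N\le\omega$, admissibility in $\mathsf{GLP}_N$ is decidable, with or without parameters. It is coNEXP-complete (modal indices being written in unary). A rule whose modal indices are below $n\le N$ is admissible in $\mathsf{GLP}_N$ iff it is admissible in $\mathsf{GLP}_n$.*

In algebraic terms, the free GLP-algebra on countably many generators has a decidable universal theory, even with constants for the generators.

To state the basis, put
$$\mathrm{Lin}_j(a,b)=[j]([j]a\to b)\vee[j]([j]^+b\to a)$$
and consider two schemes of rules:

$$\frac{\gamma\wedge[k]\alpha\wedge[k+1]\bot\to\bigvee_{j<m}[k]\beta_j}{\gamma\to\bigvee_{j<m}[k]([k]^+\alpha\to\beta_j)}\tag{R1}$$

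$$\frac{[0]\alpha\wedge[1]^+\lambda\wedge(\alpha\to\langle k\rangle^l\top)\to\bigvee_{j<m}[0]\beta_j}{\{[0]^+\alpha\to\beta_j:\ j<m\}}\tag{R2}$$

In both, $1\le k<N$. In (R1), $m\ge1$, the formula $\gamma$ is a Boolean combination of formulas $[i]\xi$ with $i<k$, and $[k+1]\bot$ is omitted if $k+1=N$. In (R2), $l,m\ge0$, and $\lambda$ is a finite conjunction of formulas $\mathrm{Lin}_j(a,b)$ with $j\ge1$.

**Theorem B.** *For $N\ge2$, the schemes* (R1) *and* (R2) *form a basis of the parameter-free admissible rules of $\mathsf{GLP}_N$.*

For an assignment $e$ of truth values to the variables of $\varphi$, let $\varphi^e$ result from replacing each occurrence of a variable *outside all modalities* by its value.

**Theorem C.** *A formula $\varphi$ is projective iff it is exact iff $\vdash[0]\varphi\to\bigvee_e\varphi^e$ iff it has the extension property of Section 4.*

**Theorem D.** *From $\varphi$ one can compute finitely many computable sequences $(\pi_m)_{m<\omega}$ of projective formulas in the atoms of $\varphi$, with $\vdash\pi_m\to\pi_{m+1}$ and $\vdash\pi_m\to\varphi$, such that every unifier of $\varphi$ unifies a member of one of them. Hence $\varphi$ has a complete set of unifiers that is a finite union of computable ascending chains.*

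Theorem C answers Problems 1 and 2 of [2]. Theorems D, A and B answer Problems 3, 4 and 5, respectively.

**Theorem E.** *Every $\mathsf{GLP}_N$ has uniform Lyndon interpolation.*

Craig interpolation for GLP is due to Ignatiev [7], and uniform interpolation to Shamkanov [14]. Uniform Lyndon interpolation was known for GL [10] and for the bimodal provability logics CS, CSM and ER [16].

### Method

A unifier can be viewed as a definable strategy for labelling the points of a model, each point being labelled in view of its successors. Our strategies follow a prescribed finite pattern while they can, and then switch permanently to a finite reserve of labels. One construction in the canonical model (Lemma 2.2) shows both that finite patterns can be realized and that every unifier has a reserve.

Besides standard facts about canonical models, we use three published results: the fixed point theorem (Section 4), Jeřábek's lower bound (Section 6), and Ignatiev's model of the variable-free fragment (Section 7).

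## 2. Models

A *frame* is a possibly empty set with transitive relations $R_i$, $i<N$, such that

$$i<j\ \text{ and }\ xR_jy\quad\Longrightarrow\quad xR_iy\ \text{ and }\ R_i(x)=R_i(y).\tag{F}$$

Here $R_i(x)=\{y:xR_iy\}$. Reflexive points are allowed; indeed (F) forces $yR_iy$.

A *model* is a Kripke model on a frame. All axioms of $L$ except Löb's hold in every model. An *$L$-model* is a model in which all instances of Löb's axioms also hold everywhere. Equivalently, whenever $[i]\psi$ fails at $x$, some point of $R_i(x)$ satisfies $[i]\psi\wedge\neg\psi$.

Every theorem of $L$ holds throughout every $L$-model. A subset of an $L$-model closed under $R_0$ is a generated submodel, hence an $L$-model. Reinterpreting the atoms of an $L$-model by definable sets also gives an $L$-model. In particular this applies to the model $M^\sigma$, in which $p$ holds where $\sigma p$ holds in $M$.

The canonical model $\mathfrak M$ of $L$ is an $L$-model. Condition (F) follows from monotonicity and the theorems $[i]\varphi\to[j][i]\varphi$ and $\neg[i]\varphi\to[j]\neg[i]\varphi$ for $i<j$. A subset of $\mathfrak M$ is *closed* if it consists of the points satisfying some set of formulas. This topology is compact, and each $R_i(x)$ is closed.

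### Adding a root

A *flag* in a frame is a sequence $(U_i)_{i<N}$ of subsets such that:

- if $u\in U_i$, then $R_i(u)\subseteq U_i$;
- if $i<j$ and $u\in U_j$, then $u\in U_i$ and $R_i(u)=U_i$.

For example, $(R_i(x))_{i<N}$ is a flag. A *root over the flag* is a new point $r$, with no predecessors and with $R_i(r)=U_i$.

**Lemma 2.1.** *Adding a root over a flag to an $L$-model, with any values of the atoms at the root, gives an $L$-model.*

*Proof.* The result is a frame, and truth at old points is unchanged. Suppose $r\models[i]([i]\psi\to\psi)$ and $u\in U_i$. Since $R_i(u)\subseteq U_i$, the same formula holds at $u$. Hence $u\models[i]\psi$ by Löb's axiom, and so $u\models\psi$. ∎

Call every set of points *$0$-linked*. For $1\le k<N$, call $Z$ *$k$-linked* if $Z\ne\emptyset$ and $zR_{k-1}z'$ for all $z,z'\in Z$, including $z=z'$. The points of such a set have the same $R_i$-successors for each $i<k$. By (F), every nonempty subset of $R_k(x)$ is $k$-linked.

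A $k$-linked set $Z$ determines the flag

$$U_i=R_i(z)\ \ (i<k,\ z\in Z),\qquad U_k=Z\cup\bigcup_{z\in Z}R_k(z),\qquad U_i=\emptyset\ \ (i>k).$$

A root over this flag is a *$k$-root over $Z$*.

### Generic points

**Lemma 2.2.** *Let $1\le n\le N$ be finite. For each tuple of formulas $a=(a_0,\dots,a_{n-1})$ and each assignment $e$ to the atoms, there is a point $g(a,e)\in\mathfrak M$ with valuation $e$ such that:*

1. *$g(a,e)\models[i]a_i$ for $i<n$, and the successors of $g(a,e)$ do not depend on $e$.*
2. *$g(a,e)\,R_0\,y$ whenever $y\models[0]^+a_0$.*
3. *If $k<n$, $a_i=b_i$ for $i<k$, and $g(b,e')\models[i]^+a_i$ for all $i\le k$, then $g(a,e)\,R_k\,g(b,e')$.*

*Proof.* For $k<n$ define recursively

$$U_k(a)=\{y\in\mathfrak M:\ y\models[i]^+a_i\text{ for all }i\le k,\ \text{ and }R_i(y)=U_i(a)\text{ for all }i<k\}.$$

Put $U_k(a)=\emptyset$ for $k\ge n$. If $y\in U_k(a)$ and $yR_ky'$, then $y'\in U_k(a)$ by (F) and transitivity. The second flag condition holds by definition. So these sets form a flag.

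Two closed sets are equal iff the same formulas hold throughout them. Thus, for closed $U$, the equation $R_i(y)=U$ is equivalent to

$$\text{for all }\psi:\qquad y\models[i]\psi\iff\psi\text{ holds throughout }U.\tag{1}$$

This is a closed condition on $y$. By induction, every $U_k(a)$ is closed.

Add a root with valuation $e$ over this flag, and let $g(a,e)$ be the set of formulas true at it. By Lemma 2.1 this is a point of $\mathfrak M$. By (1), $R_i(g(a,e))=U_i(a)$ for all $i$. Claims 1 and 2 follow. Claim 3 follows because $U_i(a)$ depends only on $a_0,\dots,a_i$. ∎

The next lemma plays the role of the limit constructions in [1, 3].

**Lemma 2.3.** *Let $(K,(S_i)_{i<N})$ be a finite frame and let $1\le n\le N$ be finite. There are an $L$-model $Y$ and a surjection $f:Y\to K$ with definable fibres such that, for $i<n$:*

- *(forth) if $xR_iy$, then $f(x)S_if(y)$;*
- *(back) if $f(x)S_iv$ and not $vS_iv$, then $xR_iy$ for some $y$ with $f(y)=v$.*

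*Proof.* Take distinct variables $p_w$, $w\in K$. Let $\theta$ say that exactly one $p_w$ holds and that, for all $w\in K$ and $i<n$,

$$p_w\to[i]\bigvee_{v\in S_i(w)}p_v,\qquad\quad p_w\to\langle i\rangle p_v\quad\text{for all $S_i$-irreflexive }v\in S_i(w).$$

Let $Y=\{y\in\mathfrak M:y\models[0]^+\theta\}$, and let $f(y)$ be the $w$ with $y\models p_w$. Only surjectivity needs proof.

Put $a^w_i=\theta\wedge\bigvee_{v\in S_i(w)}p_v$ and $y_w=g(a^w,e_w)$, where $e_w$ makes only $p_w$ true. Then $y_w\models[0]\theta$, so it suffices to show $y_w\models\theta$. We use lexicographic induction on $(|S_0(w)|,\dots,|S_{n-1}(w)|)$.

By Lemma 2.2(1), only the diamond clauses need checking. Let $k<n$ and let $v\in S_k(w)$ be $S_k$-irreflexive. Then $S_i(v)=S_i(w)$ for $i<k$, and $S_k(v)\subsetneq S_k(w)$. So $a_i^v=a_i^w$ for $i<k$, and $y_v\models\theta$ by induction. For $i\le k$ we have $\{v\}\cup S_i(v)\subseteq S_i(w)$, and therefore $y_v\models[i]^+a^w_i$. Lemma 2.2(3) gives $y_wR_ky_v$. ∎

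## 3. Types and quasi-models

Fix a finite $n$ with $1\le n\le N$. Fix a finite set $\Phi$ of formulas with modal indices below $n$ that contains $\bot$ and is closed under subformulas. Let

$$\Sigma=\Phi\cup\{[i]\psi:\psi\in\Phi,\ i<n\}.$$

A *type* is a subset of $\Sigma$ respecting the Boolean connectives. For a type $t$ and $i<n$, put

$$t_i=\{\psi\in\Phi:[i]\psi\in t\},\qquad t_i^+=t_i\cap t.$$

The *profile* of $t$ is the tuple of *components* $(t_0,\dots,t_{n-1})$. A type is determined by its profile and its atoms. Write $\hat t=\bigwedge t\wedge\bigwedge_{\psi\in\Sigma\setminus t}\neg\psi$, and $\hat H=\bigvee_{t\in H}\hat t$ for a set $H$ of types.

A point $x$ of a model has a type $\operatorname{tp}(x)$. We abbreviate $\operatorname{tp}(x)_i$ to $x_i$, and write $\operatorname{tp}[Z]$ for the set of types of points in $Z$. By (F), $x_0\subseteq\dots\subseteq x_{n-1}$.

Every set of types is *$0$-linked*. For $1\le k<n$, a set $X$ of types is *$k$-linked* if $X\neq\emptyset$ and $s_i=t_i\subseteq t$ for all $s,t\in X$ and $i<k$. For $k$-linked $X$ define

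$$P_k(X)=\Bigl(t_0,\dots,t_{k-1},\ \bigcap_{s\in X}s_k^+,\ \Phi,\dots,\Phi\Bigr).$$

Here $t$ is any member of $X$, and the empty intersection is $\Phi$. The next lemma follows directly from (F) and transitivity.

**Lemma 3.1.**

1. *If $k<n$ and $Z$ is a $k$-linked set of points, then $\operatorname{tp}[Z]$ is $k$-linked, and a $k$-root over $Z$ has profile $P_k(\operatorname{tp}[Z])$.*
2. *A point $x$ has profile $P_k(\operatorname{tp}[R_k(x)])$, where $k$ is the largest index below $n$ with $R_k(x)\ne\emptyset$, or $k=0$ if there is none.*

A *quasi-model* is a finite model $K$, with relations $S_i$, in which every failure of a formula $[i]\psi\in\Sigma$ is witnessed by an $S_i$-irreflexive $S_i$-successor refuting $\psi$.

**Lemma 3.2.** *Let $K$ be a quasi-model. Take $f:Y\to K$ from Lemma 2.3, applied with $n$ or any larger number, and give $Y$ the valuation pulled back from $K$. Then $Y$ is an $L$-model, and $\operatorname{tp}(y)=\operatorname{tp}(f(y))$ for all $y$.*

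*Proof.* The new valuation is definable, so $Y$ remains an $L$-model. Now use induction on formulas in $\Sigma$. Truth of a box at $f(y)$ transfers to $y$ by (forth). Its failure transfers by (back). ∎

We build quasi-models on *graded forests*. These are finite forests in which every node has a *level* below $N$, roots have level $0$, and levels do not decrease from parent to child.

Let $s|i$ be the last node of level at most $i$ on the path from the root to $s$. Put $sS_is'$ iff $s'$ is a proper descendant of $s|i$ and all nodes after $s|i$ on the path to $s'$ have level at least $i$. (Compare the $i$-paths of [15].)

This is a frame. If $sS_is'$, then $s'|i$ equals $s|i$ or is reached from it through nodes of level $i$, which gives transitivity. If $sS_js'$ and $i<j$, then all nodes after $s|i$ on the path to $s'$ have level greater than $i$. So $sS_is'$ and $s'|i=s|i$, which gives (F).

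**Lemma 3.3.** *Suppose each node $s$ of a graded forest carries a type $t(s)$, and:*

- (T1) *If $s'$ is a child of $s$ and has level $k$, then $t(s)_i\subseteq t(s')_i^+$ for all $i<n$ with $i\le k$, and $t(s)_i=t(s')_i$ for all $i<n$ with $i<k$.*
- (T2) *If $i<n$, $s$ has level at most $i$, and $\psi\in\Phi\setminus t(s)_i$, then $s$ has a child $s'$ of level $i$ with $\psi\notin t(s')$.*

*Read off the valuation from the types. Then the forest is a quasi-model, and $\operatorname{tp}(s)=t(s)$.*

*Proof.* By (T1), $t(s)_i=t(s|i)_i$, and $sS_is'$ implies $t(s)_i\subseteq t(s')$. If $\psi\in\Phi\setminus t(s)_i$, then (T2) gives a child $s'$ of $s|i$ that has level $i$ and satisfies $\psi\notin t(s')$. We have $sS_is'$, and $s'$ is $S_i$-irreflexive because $s'|i=s'$. Induction on formulas completes the proof. ∎

Note that (T1) holds whenever $t(s)$ and $t(s')$ are the types of points $xR_kx'$ of some model.

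**Lemma 3.4.** *For every $L$-model $M$ there is a quasi-model $K$ with $\operatorname{tp}[K]=\operatorname{tp}[M]$ and*

$$|K|\le2^{|\Sigma|}(n|\Phi|+1)^{n|\Phi|}\tag{2}$$

*such that, for $1\le k<n$, every $k$-linked $Z\subseteq K$ satisfies $\operatorname{tp}[Z]\subseteq\operatorname{tp}[R_k(x)]$ for some $x\in M$.*

*Proof.* We build a forest whose nodes carry points of $M$, starting with one root for each type in $\operatorname{tp}[M]$. Suppose a node of level $k$ carries $x$. For each $i$ with $k\le i<n$ and each $\psi\in\Phi\setminus x_i$, give it a child of level $i$ carrying a point $x'\in R_i(x)$ that satisfies $[i]\psi\wedge\neg\psi$.

Then $x_i\subsetneq x'_i$, so a branch has at most $|\Phi|$ non-root nodes of each level. Depth and branching are thus at most $n|\Phi|$, which gives (2). Lemma 3.3 applies to the types of the carried points.

Let $Z$ be $k$-linked and $s,s'\in Z$. Each of $s|(k-1)$ and $s'|(k-1)$ lies on the path from the root to the other. So they are a single node $r$, the same for all members of $Z$. Every member of $Z$ is a proper descendant of $r$, reached through nodes of level at least $k$. Take for $x$ the point carried by $r$. ∎

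## 4. Projective formulas

Adapting Ghilardi's notion [6], say that $\pi$ has the *extension property* if the following holds. Whenever $\pi$ is true throughout an $L$-model, and a root is added over a flag with any values of the parameters, the variables at the root can be chosen to make $\pi$ true there.

We use the fixed point theorem for GLP [7]: *if the variables $q_1,\dots,q_r$ occur in $A_1,\dots,A_r$ only under boxes, there are formulas $F_1,\dots,F_r$ with $\vdash F_j\leftrightarrow A_j(\vec F)$ for all $j$.* The simultaneous form follows from the case $r=1$ by eliminating one unknown at a time. The theorem passes from GLP to $\mathsf{GLP}_N$ by replacing each $[i]\psi$ with $i\ge N$ by $\top$.

**Proposition 4.1.** *The following are equivalent:*

1. *$\pi$ is projective.*
2. *$\pi$ has the extension property.*
3. *$\vdash[0]\pi\to\bigvee_e\pi^e$.*

*Proof.* (1⇒2) Let $\sigma$ be a projective unifier, and let $\pi$ hold throughout the $L$-model $M$. Then $M^\sigma=M$. Add the root with arbitrary values of the variables, obtaining $M'$. The model $(M')^\sigma$ satisfies $\pi$ and differs from $M'$ only in the variables at the root.

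(2⇒3) Suppose $x\in\mathfrak M$ satisfies $[0]\pi$. Apply the extension property to the submodel $R_0(x)$, the flag $(R_i(x))_{i<N}$, and the parameter values of $x$. The new root agrees with $x$ on all boxed formulas and parameters. Hence $x\models\pi^e$ for some $e$.

(3⇒1) Write $\pi=\beta(\vec p,\vec B(\vec p))$, where $\beta$ is Boolean, $\vec p$ lists the variables, and $\vec B$ lists the parameters and the maximal boxed subformulas. Choose a tuple of Boolean functions $\vec h(\vec p,\vec b)$ such that:

- $\vec h(\vec p,\vec b)=\vec p$ whenever $\beta(\vec p,\vec b)$ is true;
- $\beta(\vec h(\vec p,\vec b),\vec b)$ is true whenever $\beta(e,\vec b)$ is true for some $e$.

The fixed point theorem gives $\vec F$ with $\vdash\vec F\leftrightarrow\vec h(\vec p,\vec B(\vec F))$, coordinatewise. Let $\sigma$ send $\vec p$ to $\vec F$ and fix the other variables.

By (3) and the choice of $\vec h$, we have $\vdash[0]\sigma\pi\to\sigma\pi$. Löb's rule gives $\vdash\sigma\pi$.

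Let $E=\bigwedge_j(F_j\leftrightarrow p_j)$. The formula $[0]E$ implies $[i][0]^+E$ for every $i$, and hence implies $\vec B(\vec F)\leftrightarrow\vec B(\vec p)$. So $\vdash\pi\wedge[0]E\to E$. Löb's rule, applied to $[0]^+\pi\to E$, now gives $\pi\vdash E$. ∎

## 5. The types realized by a substitution

Let $H(\sigma)=\operatorname{tp}[\mathfrak M^\sigma]$, the set of types $t$ for which $\sigma\hat t$ is consistent. For $\varphi\in\Phi$,

$$\vdash\sigma\varphi\iff\varphi\in t\ \text{ for all }t\in H(\sigma).\tag{3}$$

We now determine which sets have the form $H(\sigma)$.

A set of types *covers* a profile $P$ if, for every assignment to the parameters in $\Phi$, it contains a type with profile $P$ and those parameter values. Without parameters, this just means that it contains a type with profile $P$.

A *reserve* for a set $H$ of types is a subset $D\subseteq H$ such that:

- (D0) $D$ covers $P_0(X)$ for every $X\subseteq H$;
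- (D1) $D$ covers $P_k(X)$ whenever $1\le k<n$ and $X\subseteq D$ is $k$-linked.

A quasi-model $K$ is *safe* if $\operatorname{tp}[K]$ covers $P_k(\operatorname{tp}[Z])$ whenever $1\le k<n$ and $Z\subseteq K$ is $k$-linked. This condition concerns linked sets of points. It does not concern all linked sets of types.

A *certificate* for $H$ consists of a reserve for $H$ and a safe quasi-model $K$ with $\operatorname{tp}[K]=H$.

**Theorem 5.1.** *A set $H$ of types equals $H(\sigma)$ for some $\sigma$ iff it has a certificate. In that case it has a certificate satisfying* (2).

### From substitutions to certificates

In the next two lemmas, types are computed in $\mathfrak M^\sigma$.

**Lemma 5.2.** *If $k<n$ and $Z\subseteq\mathfrak M$ is $k$-linked, then $H(\sigma)$ covers $P_k(\operatorname{tp}[Z])$.*

*Proof.* Add to $\mathfrak M$ a $k$-root over $Z$ with the desired parameter values, obtaining an $L$-model $M$. The type $t$ of the root in $M^\sigma$ has those parameter values. Its profile is $P_k(\operatorname{tp}[Z])$ by Lemma 3.1. Since $\sigma\hat t$ holds at a point of $M$, it is consistent. ∎

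**Lemma 5.3.** *$H(\sigma)$ has a reserve.*

*Proof.* For a tuple $P=(G_0,\dots,G_{n-1})$ of subsets of $\Phi$, let

$$g_P^e=g\bigl((\sigma\textstyle\bigwedge G_i)_{i<n},\,e\bigr).$$

By Lemma 2.2(1), the profile of $g_P^e$ does not depend on $e$ and contains $P$ componentwise. Call $P$ *attained* if this profile equals $P$. Put

$$D=\{\operatorname{tp}(g_P^e):P\text{ attained},\ e\text{ arbitrary}\}.$$

Then $D\subseteq H(\sigma)$, and $D$ covers every attained profile. It remains to show that the profiles in (D0) and (D1) are attained.

Let $X\subseteq H(\sigma)$ and $P=P_0(X)$. By Lemma 2.2(2), every point with type in $X$ is an $R_0$-successor of $g_P^e$. So the $0$th component of $g_P^e$ is contained in $\bigcap_{t\in X}t_0^+$, and $P$ is attained.

Let $X\subseteq D$ be $k$-linked, $k\ge1$, and let $P=P_k(X)=(G_0,\dots,G_{n-1})$. Each $t\in X$ is the type of a point $y_t=g_{P'}^{e'}$, where $P'$ is the profile of $t$. The tuples $P$ and $P'$ agree below $k$, and $G_i\subseteq t_i^+$ for all $i\le k$. Lemma 2.2(3) gives $g_P^e\,R_k\,y_t$. Hence the components of $g_P^e$ below $k$ are those of $t$, and its $k$th component is contained in $\bigcap_{t\in X}t_k^+$. So $P$ is attained. ∎

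Apply Lemma 3.4 to $\mathfrak M^\sigma$. The resulting quasi-model is safe by Lemma 5.2, because nonempty subsets of $R_k(x)$ are $k$-linked. With Lemma 5.3, this gives a certificate for $H(\sigma)$ satisfying (2).

### From certificates to substitutions

Let $D$ be a reserve for $H$. Call a pair $(k,X)$ *bad* if $1\le k<n$, $X\subseteq H$ is $k$-linked, and $H$ does not cover $P_k(X)$. Define

$$Q^0_{k,X}=\top,\qquad Q^{m+1}_{k,X}=\bigwedge_{t\in X}\langle k-1\rangle\bigl(\hat t\wedge Q^m_{k,X}\bigr),$$

$$\chi_m=\bigwedge_{(k,X)\text{ bad}}\neg Q^m_{k,X},\qquad\quad \pi_m=\pi_m(H,D)=\hat H\wedge\bigl([0]\chi_m\vee\hat D\bigr).$$

The formulas $Q^m_{k,X}$ generalize those used in [2] for $[1]p$. By induction, $Q^{m+1}_{k,X}\to Q^m_{k,X}$ holds in all models. Therefore $\vdash\pi_m\to\pi_{m+1}$.

**Lemma 5.4.** *Each $\pi_m$ is projective.*

*Proof.* We verify the extension property. Let $\pi_m$ hold throughout an $L$-model, and add a root $r$ over a flag $(U_i)$. Choose $k$ for $r$ as in Lemma 3.1(2), and put $X=\operatorname{tp}[U_k]\subseteq H$.

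The profile of $r$ is $P_k(X)$, whatever its valuation. So if a set of types covers $P_k(X)$, we can choose the variables at $r$ to put $\operatorname{tp}(r)$ in that set. The truth value of $[0]\chi_m$ at $r$ does not depend on this choice.

*Case 1: $k=0$.* By (D0), we can put $\operatorname{tp}(r)$ in $D$.

*Case 2: $k\ge1$ and $r\not\models[0]\chi_m$.* By (F), $[0]\chi_m$ fails throughout $U_k$. Since $\pi_m$ holds there, $X\subseteq D$. By (D1), we can put $\operatorname{tp}(r)$ in $D$.

*Case 3: $k\ge1$ and $r\models[0]\chi_m$.* The set $U_k$ is $k$-linked, so by induction on $j$ every $Q^j_{k,X}$ holds throughout it. Also $\chi_m$ holds throughout $U_k\subseteq U_0$. Hence $(k,X)$ is not bad, and we can put $\operatorname{tp}(r)$ in $H$.

In each case $\pi_m$ holds at $r$. ∎

*End of the proof of Theorem 5.1.* Let $D,K$ be a certificate for $H$, and let $m=|K|$. We first show that $\chi_m$ holds throughout $K$.

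Suppose $Q^m_{k,X}$ is satisfied in $K$ for a bad pair $(k,X)$. The truth sets of the $Q^j_{k,X}$ decrease with $j$, and each determines the next. So $Q^m_{k,X}$ and $Q^{m+1}_{k,X}$ have the same nonempty truth set $Z$. Choose $z\in Z$ with $S_{k-1}(z)$ minimal under inclusion. For each $t\in X$ choose $z_t\in Z\cap S_{k-1}(z)$ of type $t$. Transitivity and minimality give $S_{k-1}(z_t)=S_{k-1}(z)$. Thus $\{z_t:t\in X\}$ is $k$-linked, which contradicts safety.

Take $f:Y\to K$ as in Lemma 3.2. The map $f$ preserves types and the relations with index below $n$. So if $Q^m_{k,X}$ holds at $y$, it holds at $f(y)$. Consequently $\chi_m$, and therefore $\pi_m$, holds throughout $Y$.

Let $\sigma$ be a projective unifier of $\pi_m$. Since $\vdash\sigma\hat H$, we have $H(\sigma)\subseteq H$. Since $Y^\sigma=Y$ and $\operatorname{tp}[Y]=H$, we have $H\subseteq H(\sigma)$. ∎

## 6. Proofs of Theorems A, C and D

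**Proof of Theorem A.** Given $\Gamma/\Delta$, let $\Phi$ consist of its subformulas and $\bot$. Let $n\ge1$ be least such that all its modal indices are below $n$. By (3) and Theorem 5.1, the rule is not admissible iff there is a set $H$ of types such that:

- every type in $H$ contains $\Gamma$;
- each $\delta\in\Delta$ is omitted by some type in $H$;
- $H$ has a certificate satisfying (2).

The definition of a certificate uses only the relations $S_i$ with $i<n$, and the others may be taken empty. The criterion is therefore independent of $N\ge n$.

A certificate has exponential size, and it can be checked in time polynomial in $|K|+2^{|\Sigma|}$. The only issue is the quantification over subsets. The maximal $k$-linked subsets of $K$, and those of $D$, are pairwise disjoint and easily listed. Given a $k$-linked set $\mathcal X$ of types and $G\subseteq\Phi$, put
$$X_G=\{t\in\mathcal X:G\subseteq t_k^+\}.$$
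For $k$-linked $X\subseteq\mathcal X$ and $G=\bigcap_{t\in X}t_k^+$, we have $X\subseteq X_G$ and $P_k(X)=P_k(X_G)$. So it suffices to test those of the at most $2^{|\Phi|}$ sets $X_G$ that are $k$-linked.

Thus non-admissibility is in NEXP. Parameter-free admissibility in GL is coNEXP-hard [9]. The case $n=1$ of the criterion transfers this lower bound to $L$. ∎

**Proof of Theorem D.** Choose $\Phi$ and $n$ for $\varphi$ as above. List the finitely many pairs $(H,D)$ such that all types in $H$ contain $\varphi$ and $D$ is a reserve for $H$. The formulas $\pi_m(H,D)$ are projective by Lemma 5.4, and they imply $\varphi$.

Let $\sigma$ unify $\varphi$. By Lemma 5.3, $H=H(\sigma)$ occurs in the list with some $D$. We have $\vdash\sigma\hat H$, so it suffices to show $\vdash\sigma\chi_m$ for some $m$.

Suppose not. There are finitely many bad pairs, so for one of them $Q^m_{k,X}$ is satisfiable in $\mathfrak M^\sigma$ for every $m$. Let $Z$ be the closed set of points of $\mathfrak M^\sigma$ satisfying all these formulas, and write $R=R_{k-1}$. By compactness $Z\ne\emptyset$. Again by compactness, for each $z\in Z$ and $t\in X$, the set $Z\cap R(z)$ contains a point of type $t$.

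The sets $Z\cap R(z)$, $z\in Z$, are nonempty and closed. A chain of them has a common point $z'$, and $Z\cap R(z')$ is then a lower bound for the chain. By Zorn's lemma, one of these sets is minimal. Choose in it a point $z_t$ of each type $t\in X$. By minimality, each $Z\cap R(z_t)$ equals this set, so $\{z_t:t\in X\}$ is $k$-linked. By Lemma 5.2, $(k,X)$ is not bad, a contradiction.

Finally, a projective unifier $\sigma_m$ of $\pi_m$ can be found by enumerating proofs. It unifies $\pi_{m+1}$, so it is an instance of $\sigma_{m+1}$. ∎

**Proof of Theorem C.** By Proposition 4.1, only exactness remains. A projective unifier $\sigma$ of $\varphi$ satisfies $\varphi\vdash\sigma\psi\leftrightarrow\psi$ for all $\psi$, and so witnesses exactness.

Conversely, suppose $\sigma$ witnesses exactness of $\varphi$. It unifies $\varphi$. By Theorem D it unifies a projective formula $\pi$ in the atoms of $\varphi$ with $\vdash\pi\to\varphi$. Exactness gives $\varphi\vdash\pi$. A projective unifier of $\pi$ is therefore a projective unifier of $\varphi$. ∎

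## 7. The basis

In this section $N\ge2$ and there are no parameters. A rule is *derivable* if it can be obtained from instances of (R1), instances of (R2), and rules $\Gamma/\varphi$ with $\bigwedge\Gamma\vdash\varphi$, using weakening and cut. Cut passes from $\Gamma/\Delta,\varphi$ and $\Gamma,\varphi/\Delta$ to $\Gamma/\Delta$. Theorem B asserts that a rule is admissible iff it is derivable. Both schemes are modelled on Jeřábek's rules for GL [8].

We use the following theorem [7, 5]. Let $\mathfrak I$ consist of the sequences $(\xi_0,\xi_1,\dots)$ of ordinals below $\varepsilon_0$ in which $\xi_{i+1}$ is at most the last exponent in the Cantor normal form of $\xi_i$, and is $0$ if $\xi_i=0$. Put $\xi R_k\eta$ iff $\xi_i=\eta_i$ for $i<k$ and $\xi_k>\eta_k$. *A variable-free formula is provable in GLP iff it holds throughout the Kripke structure $\mathfrak I$.*

**Lemma 7.1.** *There is an $L$-model $I$ in which every formula $\mathrm{Lin}_j(a,b)$ holds everywhere and every $\langle k\rangle^l\top$ is satisfied.*

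*Proof.* Let $I=\mathfrak M^\tau$, where $\tau$ sends all variables to $\bot$. Each $\langle k\rangle^l\top$ is satisfied in $\mathfrak I$, so it is consistent and is satisfied in $I$. It remains to prove $\vdash\mathrm{Lin}_j(a,b)$ for variable-free $a,b$.

If this formula failed in $\mathfrak I$, some point would have $R_j$-successors $\xi\models[j]a\wedge\neg b$ and $\eta\models[j]^+b\wedge\neg a$. They are distinct and agree below $j$, so $\xi R_k\eta$ or $\eta R_k\xi$ for some $k\ge j$. This contradicts the truth in $\mathfrak I$ of $[j]a\to[k]a$ and $[j]b\to[k]b$. Hence the formula is provable in GLP. Replacing boxed formulas of index at least $N$ by $\top$ gives a proof in $L$. ∎

**Lemma 7.2.** *Every derivable rule is admissible.*

*Proof.* Weakening and cut preserve admissibility, and both schemes are closed under substitution. So it suffices to refute the premise of an instance none of whose conclusions is a theorem.

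For (R1), let $x\in\mathfrak M$ refute the conclusion. Then $x\models\gamma$, and there are points $z_j\in R_k(x)$ satisfying $[k]^+\alpha\wedge\neg\beta_j$. A $k$-root over $\{z_j:j<m\}$ has the same $R_i$-successors as $x$ for $i<k$. It refutes the premise, and Lemma 2.1 applies.

For (R2), let $W=\{x\in\mathfrak M:x\models[0]^+\alpha\}$. Each $\beta_j$ fails somewhere in $W$. Let $M$ be the disjoint union of $W$ and $I$, with additional $R_0$-arrows from every point of $I$ to every point of $W$. This is a model, and $W$ is a generated submodel.

Define a translation $\psi\mapsto\psi'$ that fixes atoms and commutes with the Boolean connectives and with $[j]$ for $j\ge1$. Put $([0]\psi)'=[0]\psi'$ if $\psi$ holds throughout $W$, and $([0]\psi)'=\bot$ otherwise. For $x\in I$ we have $M,x\models\psi$ iff $I,x\models\psi'$. Hence Löb's axioms for $j\ge1$, and the formula $[1]^+\lambda$, hold in $M$ at all points of $I$.

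Suppose $x\in I$ satisfies $[0]([0]\psi\to\psi)$ in $M$. Then $[0]\psi\to\psi$ holds throughout the $L$-model $W$, and hence so does $\psi$. The translation of this instance of Löb's axiom is therefore again an instance of Löb's axiom, and $M,x\models[0]\psi$. So $M$ is an $L$-model.

If $\alpha$ holds throughout $M$, choose $z\in I$ satisfying $\langle k\rangle^l\top$. Otherwise Löb's axiom gives a point $z\models[0]\alpha\wedge\neg\alpha$, and necessarily $z\in I$. In either case $z$ refutes the premise. ∎

For the converse we extract reserves from linear models. Call a point $u$ *$k$-final* if $u_k\not\subseteq\operatorname{tp}(u)$. A $k$-final point is $R_k$-irreflexive, and it is $j$-final for $k\le j<n$. Call $u$ *stable* if it is not $k$-final for any $k<n$.

**Lemma 7.3.** *Let $z\in\mathfrak M$ be $0$-final or stable. Suppose all formulas $\mathrm{Lin}_j(a,b)$ with $j\ge1$ hold throughout $Y=\{z\}\cup R_1(z)$. Then some $D\subseteq\operatorname{tp}[Y]$ satisfies* (D1) *and covers $(z_0,\Phi,\dots,\Phi)$.*

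*Proof.* Let $y\in Y$ and $1\le k<n$. Any two distinct points $u,v\in R_k(y)$ are $R_k$-comparable. Otherwise there are formulas $a,b,c$ with
$$u\models[k]a\wedge\neg b\wedge\neg c,\qquad v\models[k]b\wedge c\wedge\neg a,$$
and $\mathrm{Lin}_k(a,b\vee c)$ fails at $y$.

If $uR_kv$ and $v$ is $k$-final, then $u_k\subsetneq v_k$. So the $k$-final points of $R_k(y)$ form a finite chain. List them as $u^1,\dots,u^{r-1}$ with $u^{s+1}R_ku^s$, and put $u^r=y$.

By Löb's axiom, every failure of $[k]\psi$ with $\psi\in\Phi$ has a $k$-final witness. The $k$-final $R_k$-successors of $u^s$ are exactly $u^1,\dots,u^{s-1}$. Therefore

$$u^1_k=\Phi,\qquad u^{s+1}_k=\operatorname{tp}(u^s)_k^+\subsetneq u^s_k\quad(s<r).\tag{4}$$

By downward recursion on $k$, define
$$E_n(y)=\{y\},\qquad E_k(y)=\bigcup_{s=1}^rE_{k+1}(u^s).$$
Every point of $E_k(y)$ other than $y$ lies in $R_k(y)$. So all points of $E_k(y)$ agree with $y$ in their components below $k$.

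We claim that, if $1\le k\le n$ and $y$ is $(k-1)$-final or stable, then:

- (a) some point of $E_k(y)$ has all its components of index at least $k$ equal to $\Phi$;
- (b) $\operatorname{tp}[E_k(y)]$ covers $P_j(X)$ whenever $k\le j<n$ and $X\subseteq\operatorname{tp}[E_k(y)]$ is $j$-linked.

This is trivial for $k=n$. Let $k<n$. Each $u^s$, including $y$, is $k$-final or stable, so the induction hypothesis applies to $E_{k+1}(u^s)$. Statement (a) follows from (a) for $E_{k+1}(u^1)$ and (4).

Consider (b) with $j>k$. The members of $X$ share their $k$th component. By (4), $X\subseteq\operatorname{tp}[E_{k+1}(u^s)]$ for a single $s$, and the induction hypothesis applies.

Now let $j=k$ and $t\in X$. Write $t=\operatorname{tp}(v)$ with $v\in E_{k+1}(u^s)$. There are three possibilities.

- If $v\ne u^s$, then $u^sR_{k+1}v$. So $vR_kv$, and $t_k^+=t_k=u^s_k$.
- If $v=u^s$ and $s<r$, then $t_k^+=u^{s+1}_k$.
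- If $v=u^r=y$, then $y$ is not $(k-1)$-final, since $X$ is $k$-linked. So $y$ is stable, and $t_k^+=u^r_k$.

Thus every $t_k^+$ belongs to the chain (4), and $\bigcap_{t\in X}t_k^+=u^s_k$ for some $s$. Statement (a) for $E_{k+1}(u^s)$ gives a point with profile $P_k(X)$. This proves the claim.

Take $D=\operatorname{tp}[E_1(z)]$. ∎

**Proof of Theorem B.** By Lemma 7.2, it remains to show that a non-derivable rule $\Gamma/\Delta$ is not admissible.

Enumerate all formulas and add each to one side of the rule, preserving non-derivability. This is possible by cut. Let $T$ be the union of the left sides. Then $\Gamma\subseteq T$, $\Delta\cap T=\emptyset$, and every derivable rule with premises in $T$ has a conclusion in $T$.

In particular $T$ is closed under global consequence. So $M=\{x\in\mathfrak M:T\subseteq x\}$ is a closed generated submodel of $\mathfrak M$, and $T$ is exactly the set of formulas true throughout $M$. Choose $\Phi\supseteq\Gamma\cup\Delta$ and $n\ge2$ as in Section 3, and put $H=\operatorname{tp}[M]$. By Theorem 5.1 and (3), it suffices to find a certificate for $H$.

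*A safe quasi-model.* Take $K$ from Lemma 3.4. We must show that $H$ covers $P_k(X)$ whenever $1\le k<n$, $x\in M$ and $\emptyset\ne X\subseteq\operatorname{tp}[R_k(x)]$.

Let $G=\bigcap_{t\in X}t_k^+$ and $\alpha=\bigwedge G$. Let the $\beta_j$ list $\Phi\setminus G$, which contains $\bot$. Let $\gamma$ specify the truth values at $x$ of all $[i]\psi\in\Sigma$ with $i<k$.

For each $j$, some point of $R_k(x)$ with type in $X$ refutes $[k]^+\beta_j$. That point, or an $R_k$-successor of it, satisfies $[k]^+\alpha\wedge\neg\beta_j$. So $x$ refutes the conclusion of (R1). Hence some point of $M$ refutes the premise, and this point has profile $P_k(X)$.

*A reserve.* Let $G=\bigcap_{t\in X}t_0^+$ for some $X\subseteq H$. Again put $\alpha=\bigwedge G$ and let the $\beta_j$ list $\Phi\setminus G$. No formula $[0]^+\alpha\to\beta_j$ belongs to $T$. Apply (R2) with $k=n-1$, $l=|\Phi|+1$ and arbitrary $\lambda$. By compactness there is $z\in M$ such that:

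- $z_0=G$;
- every $\mathrm{Lin}_j(a,b)$ with $j\ge1$ holds throughout $\{z\}\cup R_1(z)$;
- $z\models\alpha\to\langle n-1\rangle^l\top$.

If $z\not\models\alpha$, then $z$ is $0$-final. Otherwise an $R_{n-1}$-chain of $l$ steps starts at $z$. Along it the $(n-1)$st components are nondecreasing, so two consecutive ones coincide. The later of these two points is stable. It lies in $R_1(z)$ and so inherits the first two properties. In this case, replace $z$ by it.

Lemma 7.3 now gives $D_G\subseteq H$ satisfying (D1) and covering $(G,\Phi,\dots,\Phi)$. All its members have $0$th component $G$. Choose one $D_G$ for each $G$ that arises, and let $D$ be their union. Then (D0) holds. So does (D1), because for $k\ge1$ a $k$-linked subset of $D$ lies in a single $D_G$. ∎

## 8. Uniform Lyndon interpolation

Write $\operatorname{pos}(A)$ and $\operatorname{neg}(A)$ for the sets of atoms occurring positively and negatively in $A$. Theorem E is the following statement.

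*Let $V^+\subseteq\operatorname{pos}(A)$ and $V^-\subseteq\operatorname{neg}(A)$. There is a formula $A^*$ with $\operatorname{pos}(A^*)\subseteq V^+$, $\operatorname{neg}(A^*)\subseteq V^-$ and $\vdash A\to A^*$, such that $\vdash A^*\to B$ whenever $\vdash A\to B$ and*

$$\operatorname{pos}(A)\cap\operatorname{pos}(B)\subseteq V^+,\qquad\operatorname{neg}(A)\cap\operatorname{neg}(B)\subseteq V^-.\tag{5}$$

The proof combines Lemma 2.3 with Visser's method of layered bisimulations [17], in the directed form used by Kurahashi [10].

*Proof.* Choose $\Phi\ni A$ and $n$ as in Section 3. Let $\mathcal L_d$ consist of the formulas of modal depth at most $d$ built from $\top$, $\bot$, atoms in $V^+$ and negations of atoms in $V^-$, using $\wedge$, $\vee$, $[i]$ and $\langle i\rangle$ for $i\le n$, $i<N$. It is finite up to equivalence.

For $x,y\in\mathfrak M$, write $x\preceq_dy$ if every $\mathcal L_d$-formula true at $x$ is true at $y$. If $x\preceq_{d+1}y$ and $i$ is one of the permitted indices, then:

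- each $x'\in R_i(x)$ has some $y'\in R_i(y)$ with $x'\preceq_dy'$;
- each $y'\in R_i(y)$ has some $x'\in R_i(x)$ with $x'\preceq_dy'$.

For the first, apply $\langle i\rangle$ to the conjunction of the $\mathcal L_d$-formulas true at $x'$. For the second, apply $[i]$ to the disjunction of those false at $y'$.

Let $d=2(n+1)(|\Phi|+1)$, and let $A^*$ be the conjunction of the formulas $C\in\mathcal L_d$ with $\vdash A\to C$. Assume (5) and $\nvdash A^*\to B$. We show $\nvdash A\to B$.

Choose $\bar y\models A^*\wedge\neg B$. There is $\bar x\models A$ with $\bar x\preceq_d\bar y$, since otherwise $A$ would imply the disjunction of the $\mathcal L_d$-formulas false at $\bar y$. Choose $\Phi'\ni B$ and $n'\ge n$ as in Section 3.

We build a graded tree, with levels below $n'$, whose nodes carry pairs $(x,y)$ of points of $\mathfrak M$. Types of first coordinates refer to $(\Phi,n)$, and types of second coordinates to $(\Phi',n')$. Put $k^*=\min(k,n)$ and

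$$\rho(x,k)=\begin{cases}(n-k)(|\Phi|+1)+|\Phi\setminus x_k|&\text{if }k<n,\\0&\text{if }k\ge n.\end{cases}$$

A node of level $k$ carrying $(x,y)$ has *rank* $r=\rho(x,k)$. We maintain the invariant that $x\preceq_{2r}y$ and that the node has an *anchor*: a pair $(x^\circ,y^\circ)$ with

$$x^\circ\preceq_{2r+1}y^\circ,\qquad R_{k^*}(y)\subseteq R_{k^*}(y^\circ),\qquad x^\circ_i=x_i\quad(i\le k,\ i<n).$$

If $x\preceq_{2r+1}y$, the pair is its own anchor. This applies to the root, which carries $(\bar x,\bar y)$. A node as above receives children of two kinds, each carrying a pair $(x',y')$.

*Left children.* For $k\le j<n$ and $\psi\in\Phi\setminus x_j$, choose $x'\in R_j(x)$ satisfying $[j]\psi\wedge\neg\psi$. Then choose $y'\in R_j(y)$ with $x'\preceq_{2r-1}y'$. The child has level $j$. Its rank is less than $r$, so it is its own anchor.

*Right children.* For $k\le j<n'$ and $\psi\in\Phi'\setminus y_j$, choose $y'\in R_j(y)$ satisfying $[j]\psi\wedge\neg\psi$. The child has level $j$.

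- If $j^*>k^*$, choose $x'\in R_{j^*}(x)$ with $x'\preceq_{2r-1}y'$. The rank drops, and the child is its own anchor.
- If $j^*=k^*$, then $y'\in R_{k^*}(y^\circ)$. Choose $x'\in R_{k^*}(x^\circ)$ with $x'\preceq_{2r}y'$. The rank does not increase. If it drops, the child is its own anchor. Otherwise $x'_i=x^\circ_i$ for all $i\le j$ with $i<n$, and the child keeps the old anchor.

Both coordinates satisfy (T1) and (T2). In the last case, (T1) holds for the first coordinate because $x^\circ$ and $x$ agree on the components concerned. On passing to a child of level $j$, neither $y_j$ nor (if $j<n$) $x_j$ shrinks, and one of them grows. So the tree is finite.

Lemma 3.3 gives two valuations on the tree, making it a quasi-model for $(\Phi,n)$ and for $(\Phi',n')$, respectively. Apply Lemma 2.3 once, with $n'$, and pull them back to definable valuations $v,v'$ on the resulting $L$-model. By Lemma 3.2, at a point over the root $A$ is true under $v$ and $B$ is false under $v'$.

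Every carried pair satisfies $x\preceq_0y$. Hence $v(p)\subseteq v'(p)$ for $p\in V^+$, and $v'(p)\subseteq v(p)$ for $p\in V^-$. Define $w(p)$ as the union of $v(p)$, included if $p\in\operatorname{pos}(A)$, and $v'(p)$, included if $p\in\operatorname{neg}(B)$. By (5):

- $v(p)\subseteq w(p)$ for $p\in\operatorname{pos}(A)$, and $w(p)\subseteq v(p)$ for $p\in\operatorname{neg}(A)$;
- $w(p)\subseteq v'(p)$ for $p\in\operatorname{pos}(B)$, and $v'(p)\subseteq w(p)$ for $p\in\operatorname{neg}(B)$.

By monotonicity, $A\wedge\neg B$ holds at the same point under $w$. Since $w$ is definable, it gives an $L$-model. Hence $\nvdash A\to B$. ∎

## References

1. L. D. Beklemishev, Kripke semantics for provability logic GLP, *Ann. Pure Appl. Logic* 161 (2010), 756–774.
2. L. D. Beklemishev, On the unification problem for GLP, *Izv. Math.* 89:1 (2025), 1–14; arXiv:2404.04893.
3. L. D. Beklemishev and D. Gabelaia, Topological completeness of the provability logic GLP, *Ann. Pure Appl. Logic* 164 (2013), 1201–1223.
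4. L. D. Beklemishev and J. J. Joosten, *Problems collected at the Wormshop 2012 in Barcelona*, problem list, 2012.
5. L. D. Beklemishev, J. J. Joosten and M. Vervoort, A finitary treatment of the closed fragment of Japaridze's provability logic, *J. Logic Comput.* 15 (2005), 447–463.
6. S. Ghilardi, Best solving modal equations, *Ann. Pure Appl. Logic* 102 (2000), 183–198.
7. K. N. Ignatiev, On strong provability predicates and the associated modal logics, *J. Symbolic Logic* 58 (1993), 249–290.
8. E. Jeřábek, Admissible rules of modal logics, *J. Logic Comput.* 15 (2005), 411–431.
9. E. Jeřábek, Complexity of admissible rules, *Arch. Math. Logic* 46 (2007), 73–92.
10. T. Kurahashi, Uniform Lyndon interpolation property in propositional modal logics, *Arch. Math. Logic* 59 (2020), 659–678.
11. N. V. Lukashov, Unification in subsystem J₂ of provability logic GLB, arXiv:2403.17153 (2024).
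12. P. Pawlowski, Unification for modal logic K is undecidable. A short note, arXiv:2612.01898 (2026).
13. V. V. Rybakov, *Admissibility of Logical Inference Rules*, Elsevier, 1997.
14. D. S. Shamkanov, Interpolation properties for provability logics GL and GLP, *Proc. Steklov Inst. Math.* 274 (2011), 303–316.
15. D. S. Shamkanov, Nested sequents for provability logic GLP, arXiv:1410.6652 (2014).
16. B. Sierra Miranda and T. Studer, Proof theory for bimodal provability logics, arXiv:2605.12351 (2026).
17. A. Visser, Uniform interpolation and layered bisimulation, in *Gödel '96*, Lecture Notes in Logic 6, Springer, 1996, 139–164.
18. F. Wolter and M. Zakharyaschev, Undecidability of the unification and admissibility problems for modal and description logics, *ACM Trans. Comput. Logic* 9:4 (2008).
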